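\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}

\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\qp}{\operatorname{qp}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\XX}{\mathcal X}
\newcommand{\case}[1]{\item[\itshape\mdseries If #1:]}
\newcommand{\step}[1]{\smallskip\noindent(\textit{#1.})}
\newcommand{\algo}[1]{\smallskip\noindent\underline{#1:}}

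\begin{document}

\title{Canonizing permutation groups is no harder than canonizing linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the canonization of permutation groups given by generators, a problem that subsumes permutational isomorphism and the computation of normalizers. We show that it reduces in quasipolynomial time to the canonization of linear codes whose size is linear in the degree of the group. Codes are themselves a special case, so the two problems have the same complexity up to quasipolynomial factors and a constant factor in the size.

Without an oracle, the method takes time $4^r2^{\polylog n}$ for groups of degree $n$ with at most $r$ non-trivial orbits of any one length. The previous general bound was $2^{O(n)}$. Both results rest on a quasipolynomial-time algorithm that canonizes vectors in an arbitrary representation of a permutation group over a small finite field.
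\end{abstract}

\section{Introduction}

Two permutation groups on $n$ points are permutationally isomorphic if some renaming of the points turns one into the other, that is, if they are conjugate in $\sym(n)$. The renamings that turn a group $H$ into itself form its normalizer. A canonization algorithm solves both problems at once, since it finds all renamings that bring $H$ into a standard form depending only on its conjugacy class. Groups are given by generators, so an input of polynomial size can describe a group of exponential order.

These problems lie at the top of a hierarchy described by Luks~\cite{Luk93}. Graph isomorphism reduces to coset intersection, which in turn reduces to the normalizer problem. Babai solved the two lower problems in quasipolynomial time~\cite{Bab16} and later extended his algorithm to canonization~\cite{Bab19}. For isomorphism, a bound of $n^{O(\log n)}$ has recently been obtained~\cite{HJ26}.

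Much less is known about the top problem. Schweitzer and Wiebking~\cite{SW19} canonize groups whose elements are listed explicitly. They close by asking whether groups given by generators can be compared in time $2^{O(n)}$, and how such groups could be handled as atoms of their combinatorial objects. Wiebking~\cite{Wie20a} achieved the bound $2^{O(n)}$, which to our knowledge is still the best published one. Faster algorithms are known when the ambient group has restricted composition factors~\cite{LM11} and when $H$ is primitive~\cite{RS20}.

One obstacle is well known. A linear code $C\leq\FF_p^\ell$ acts by translations on $\ell$ disjoint copies of $\FF_p$. Two codes are monomially equivalent exactly if these groups of degree $p\ell$ are conjugate (see~\cite{BCGQ11,CJR22}), and no algorithm for code equivalence with running time $2^{o(\ell)}$ is known. However, a code is a very special group. A general group has many abelian and non-abelian layers, and the way they are glued together carries information of its own. It has been unclear whether this makes the general problem harder.

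\paragraph*{Our Contribution}
We show that codes are the only obstacle. We call $p\ell$ the \emph{size} of a code of length $\ell$ over a prime field $\FF_p$.

\begin{theo}\label{theo:reduction}
Canonical labelings for subgroups of $\sym(n)$, given by generators, can be computed in time $2^{\polylog n}$ with an oracle for canonical labelings of linear codes of size at most $2n$. Normalizers can be computed within the same bounds with an oracle for the monomial automorphism groups of such codes.
\end{theo}

Thus the normalizer problem has a subexponential, a moderately exponential or a quasipolynomial algorithm if and only if the automorphism problem for codes has one. The method also gives a faster algorithm that needs no oracle.

\begin{theo}\label{theo:orbits}
Let $H\leq\sym(n)$ be given by generators and have at most $r$ orbits of any one length greater than $1$. A canonical labeling for $H$, and hence its normalizer, can be computed in time $4^r2^{\polylog n}$.
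\end{theo}

The running time is subexponential when $r=o(n)$ and quasipolynomial when $r$ is polylogarithmic. Replacing $4^r$ by $2^{o(r)}$ would give a subexponential algorithm for the equivalence of binary codes. We do not break this barrier. As $r$ can be $n/2$, our worst-case bound is $2^{n+o(n)}$.

Both theorems rely on the following extension of Babai's theorem from strings to vectors.

\begin{theo}\label{theo:vector}
Let $G\leq\sym(n)$ act on $\FF_p^D$ by affine maps, given on generators. Canonical labelings for the vectors in $\FF_p^D$ with respect to $G$ can be computed in time $2^{\polylog(n+D+p)}$.
\end{theo}

All algorithms are deterministic. Their analysis uses the classification of finite simple groups.

\paragraph*{Our Technique}
We maintain an overgroup $G$ of $H$ and shrink it until it normalizes $H$. In each round it suffices to derive from $H$ some simpler object that $G$ does not fix. We find one in the first chief factor of $G$ at which $H$ fails to be normal. It is a partition of tuples, a subspace, or a vector in an affine space of cocycles. This division into subspaces and vectors goes back to the normalizer algorithms of Luks~\cite{Luk92} and of Luks and Miyazaki~\cite{LM11}, which require $G$ to have small composition factors.

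Here $G$ is arbitrary. Partitions can be canonized by known algorithms, and subspaces turn out to be short codes. The main difficulty lies with the vectors, because the space of cocycles has no evident basis that $G$ permutes. We show that every representation has a submodule on which a subgroup of quasipolynomial index acts as an abelian group. This allows us to turn a vector into a quasipolynomial set of labeling cosets, which is a combinatorial object in the sense of~\cite{SW19}.

\paragraph*{Organization of the Paper}
Section~\ref{sec:labelings} sets up canonical labelings for group actions. We then canonize vectors in Section~\ref{sec:vectors}, subspaces in Section~\ref{sec:subspaces} and groups in Section~\ref{sec:groups}, each time building on the preceding algorithms. Section~\ref{sec:objects} draws consequences, including the extension to objects with groups as atoms.

\section{Preliminaries}

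\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and write $\qp(s)$ for a bound of the form $2^{(\log s)^{O(1)}}$. Such bounds are closed under composition. Groups act from the right. For a set $B$, we write $G_B$ for its setwise stabilizer and, if $B$ is invariant, $G^B$ for the group induced on it. A \emph{section} of a group or module is a quotient of a subgroup or submodule.

\paragraph{Group Theory}
Besides textbook results such as Clifford's theorem and the O'Nan--Scott theorem (see~\cite{DM96} for the latter), we use the odd order theorem and the following facts.

\begin{enumerate}[(G1)]
\item A primitive group of degree $b$ has order $b^{O(\log b)}$, or it lies between $\alt(m)^s$ and $\sym(m)\wr\sym(s)$ with $b=\binom mj^s$ and $1\leq j\leq m/2$ \cite{Cam81,Mar02}.
\item Let $R$ be transitive of degree $b$, and let $\varphi\colon R\to\alt(m)$ be onto with $m>\max\{8,2+\log b\}$. Then $\varphi$ maps no point stabilizer onto $\alt(m)$ \cite{Bab16}.
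\item A $6$-transitive group of degree $m$ contains $\alt(m)$. A non-abelian simple group $T$ is generated by two elements and satisfies $|\out(T)|^2\leq|T|$. Moreover, $|\out(T)|$ is at most the index of every proper subgroup of $T$. These are standard consequences of the classification, see~\cite{DM96,AG89}.
\item If a group $R$ acts faithfully and completely reducibly on a non-zero finite vector space $U$, then $|R/[R,R]|<|U|$ \cite{AG89}.
\end{enumerate}

\begin{lem}\label{lem:factors}
\begin{enumerate}[(a)]
\item A non-abelian composition factor of a subgroup of $\sym(n)$ is alternating of degree at most $n$ or has order $n^{O(\log n)}$.
\item An abelian chief factor of a primitive group $P$ of degree $b$ has order at most $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The factor is a composition factor of a primitive group of degree at most $n$. Apply (G1), noting that $s\leq\log n$.

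(b) Suppose that $P$ is affine with socle $U$. The factor is $U$ itself or an abelian quotient of a normal subgroup of the point stabilizer. That subgroup is completely reducible on $U$, so (G4) applies.

Otherwise, the socle is $T^s$ with $T$ non-abelian simple, and $P/T^s$ embeds into $\out(T)\wr\sym(s)$. The factor is a section of $\out(T)^s$ or a section of $\sym(s)$ of prime power order. Its order is therefore at most $\max\{|\out(T)|,2\}^s$. By the O'Nan--Scott theorem, $b\geq|T|^{s/2}$, or $b\geq\mu^s$ where $\mu$ is the index of a proper subgroup of $T$. The claim follows from (G3).
\end{proof}

\paragraph{Polynomial-Time Library}
The following tasks can be solved deterministically in polynomial time.

\begin{enumerate}
\item The basic operations on permutation groups and cosets~\cite{Ser03}. These include evaluating a homomorphism given on generators, intersecting with a normalized subgroup, and factoring an element of $HA$ when $H$ normalizes $A$. The stabilizer of an element in any efficiently computable action can be found in time polynomial in the length of its orbit.
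\item Refining a normal series to a chief series, splitting a non-abelian chief factor into simple factors, and finding the natural action of an alternating factor~\cite{KL90,Ser03}.
\item Given $K\trianglelefteq G$, finding a Sylow subgroup of $K$ and its normalizer in $G$~\cite{Kan90}.
\item Finding composition series of modules, and primitive idempotents and zero divisors of matrix algebras over $\FF_p$. Here the time is polynomial in $p$ and the input length~\cite{Ron90}.
\item Computing a generating set for a subgroup or coset in $\sym(n)$ that depends only on that subgroup or coset (see~\cite{SW19}).
\end{enumerate}

\section{Canonical Labelings for Group Actions}\label{sec:labelings}

\paragraph{Canonical Labelings and Refinements}
Let $G\leq\sym(n)$ act on a set, which may be very large. A \emph{canonical labeling function} assigns to each element $x$ a left coset $\CL(x)$ of a subgroup of $G$ such that:
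\begin{enumerate}[(CL1)]
\item $\CL(x^h)=h^{-1}\CL(x)$ for all $h\in G$, and
\item $\CL(x)=\stab_G(x)g$ for some (and thus for all) $g\in\CL(x)$.
\end{enumerate}
The \emph{canonical form} $x^g$, where $g\in\CL(x)$, then depends only on the orbit of $x$. For $G=\sym(n)$, this is the notion of~\cite{SW19} after identifying the ground set with $[n]$. For codes, $G$ is the monomial group, viewed as a permutation group on the non-zero multiples of the unit vectors.

A function that is only required to satisfy (CL1) is called a \emph{refinement}. If its value at $x$ is $gG'$, then the subgroup $G'$ depends only on the orbit of $x$. The refinement is \emph{proper} at $x$ if $G'\neq G$.

\paragraph{Choices}
Our algorithms choose series, bases, subgroups and so on. Each choice is made by a fixed deterministic rule from data that are the same for all elements of the orbit. These data consist of $G$, its action, and those subgroups, subspaces and partitions derived from the input that are fixed by $G$. They are first put into normal form, using canonical generating sets and reduced echelon bases. Hence the same choices are made for $x$ and for $x^h$.

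\paragraph{Combinatorial Objects}
An \emph{object} over $[n]$ is built from atoms by forming nested sets and tuples~\cite{SW19}. An atom is a point or a \emph{labeling coset}, that is, a coset $\Lambda\subseteq\sym(n)$ given by generators. A permutation $h$ acts on labeling cosets by $\Lambda^h=h^{-1}\Lambda$. Bit strings can be encoded as objects without atoms, and these are fixed by every permutation. The size of an object is the length of its encoding, including the ground set.

\begin{theo}[\cite{Bab19,Wie20b}]\label{theo:box}
Canonical labelings with respect to $\sym(n)$ for objects of size $s$ can be computed in time $\qp(s)$.
\end{theo}

\begin{lem}\label{lem:box}
Let $G\leq\sym(n)$ act on an explicitly given ordered set $X$. Canonical labelings with respect to $G$ for objects of size $s$ over the disjoint union of $[n]$ and $X$ can be computed in time $\qp(s)$.
\end{lem}

\begin{proof}
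Regard $G$ as a permutation group on the disjoint union, and thus as a labeling coset. Given an object $\XX$, let $\Lambda$ be the canonical labeling for the pair $(\XX,G)$. The stabilizer of this pair is $\stab_G(\XX)$. The coset $\lambda^{-1}G$ does not depend on $\lambda\in\Lambda$, and it stays the same when $\XX$ is replaced by $\XX^h$ with $h\in G$. Let $\pi$ be its least element and return $\Lambda\pi\subseteq G$.
\end{proof}

\paragraph{Iteration}
A \emph{witness} for $x$ is a $G$-equivariant function $y$ on the orbit of $x$ such that $y(x)$ is not fixed by $G$. In that case, $x\mapsto\CL(y(x))$ is a proper refinement. The next lemma shows that it is enough to find and canonize witnesses.

\begin{lem}\label{lem:iterate}
Suppose that we can compute a proper refinement with respect to $G'$ at $x$ whenever $\stab_G(x)\leq G'\leq G$ and $x$ is not fixed by $G'$. Then at most $\log|G|$ such computations yield a canonical labeling with respect to $G$.
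\end{lem}

\begin{proof}
We maintain a refinement $\Lambda(x)=gG'$, starting with $\Lambda(x)=G$. By (CL1), the coset $\Lambda(x)$ is closed under left multiplication by $\stab_G(x)$. Hence $\stab_G(x^g)\leq G'$. If $G'$ fixes $x^g$, then (CL2) holds and we stop.

Otherwise, let $\Lambda'$ be the proper refinement with respect to $G'$ and replace $\Lambda(x)$ by $g\Lambda'(x^g)$. By (CL1) for $\Lambda'$, this coset does not depend on the representative $g$, and it again satisfies (CL1). Its size has been at least halved.
\end{proof}

\paragraph{Branching}
Let $G'\leq G$ and let $\CL'$ be a canonical labeling function for $G'$. For each left coset $tG'$, compute $t\CL'(x^t)$ and the corresponding canonical form. The set of these forms depends only on the $G$-orbit of $x$. Let $x^*$ be the least one. The cosets that yield $x^*$ have union $\{g\in G\mid x^g=x^*\}$, which is a canonical labeling for $G$. We call this step \emph{branching to $G'$}. It takes $[G:G']$ calls of $\CL'$.

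\section{Canonization of Vectors}\label{sec:vectors}

\begin{prob}\label{prob:vector}
Compute a function $\CL_{\mathrm{Vec}}$ with the following properties:\\
\begin{tabular}{@{}p{0.1\linewidth}p{0.85\linewidth}@{}}
Input & A group $G\leq\sym(n)$, an affine action of $G$ on $L=\FF_p^D$, and a vector $v\in L$.\\
Output & A coset $\CL_{\mathrm{Vec}}(v)\subseteq G$ that satisfies (CL1) and (CL2).
\end{tabular}
\end{prob}

\paragraph{Intuition for the Vector Algorithm}
If $G$ permutes a basis, then a vector is a string and Lemma~\ref{lem:box} applies. A spanning set of linear functionals with a short orbit would do equally well. We find a substitute for such a set by halving the dimension of the dual module repeatedly, each time at the cost of passing to a subgroup of quasipolynomial index.

Clifford theory provides these subgroups unless a large alternating group is involved. In that case, we use the fact that a small representation of $\alt(m)$ has a vector fixed by the stabilizer of a few points. Sharp results of this kind are known~\cite{Jam83,KMT20}. We need only a weak form, which has a short direct proof.

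Let $C$ be a perfect central extension of $\alt(m)$. For $J\subseteq[m]$ with $|J|\geq5$, let $C_J$ be the derived subgroup of the preimage of $\alt(J)$. The group $C_J$ is perfect, and no proper subgroup of it maps onto $\alt(J)$. In particular, it is generated by the groups $C_{J'}$ for the $5$-element sets $J'\subseteq J$. For disjoint sets $J$ and $J'$, the commutator $[C_J,C_{J'}]$ is central, and hence trivial by the three subgroups lemma.

\begin{lem}\label{lem:fixed}
Let $C$ act linearly on a vector space $L$ of dimension $d\geq1$, and let $S\subseteq[m]$ satisfy $5\lfloor\log d\rfloor\leq|S|\leq m-5$. Then $C_{[m]\setminus S}$ fixes a non-zero vector.
\end{lem}

\begin{proof}
For a module $U$ of a group $R$, let $[U,R]$ be the span of all $u^g-u$ with $u\in U$ and $g\in R$. If $R$ is perfect, then $[[U,R],R]=[U,R]$. Indeed, $R$ acts on $U/[[U,R],R]$ as an abelian group, and therefore trivially.

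Choose a non-extendable, possibly empty, sequence of disjoint $5$-element sets $J_1,\ldots,J_j$ such that
\[
U:=[\cdots[[L,C_{J_1}],C_{J_2}],\ldots,C_{J_j}]\neq0 .
\]
The groups $C_{J_i}$ commute, so $U$ is a module for their direct product and $[U,C_{J_i}]=U$ for all $i$. Extend the scalars to an algebraically closed field and take an irreducible quotient of $U$. It is a tensor product of irreducible modules, one for each $C_{J_i}$, and none of them is trivial. Since the groups are perfect, each has dimension at least $2$. Thus $2^j\leq d$.

After conjugating in $C$, we may assume that $J_1\cup\cdots\cup J_j\subseteq S$. The sequence cannot be extended, so $[U,C_J]=0$ for all $5$-element sets $J\subseteq[m]\setminus S$. These groups generate $C_{[m]\setminus S}$.
\end{proof}

\begin{lem}\label{lem:abelian}
Given $G\leq\sym(n)$ and an $\FF_p[G]$-module $L$ of dimension $D\geq1$, we can compute in time $\qp(n+D+p)$ a subgroup $G_1$ of index $\qp(n+D)$ and an irreducible $G_1$-submodule of $L$ on which $G_1$ acts as an abelian group.
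\end{lem}

\begin{proof}
We maintain a group $G$, a finite field $E\supseteq\FF_p$ and a non-zero $E[G]$-module $L$. Initially, $E=\FF_p$. At the start of each round, we replace $L$ by an irreducible $E[G]$-submodule. If $G$ acts as an abelian group, we return $G$ and an irreducible $\FF_p[G]$-submodule. Otherwise, we halve $d:=\dim_EL$. For this it suffices to find one of the following.
\begin{enumerate}[(i)]
\item A non-zero $E$-subspace of dimension at most $d/2$ with $\qp(n+D)$ images under $G$. We pass to this subspace and its stabilizer.
\item A non-scalar $E$-linear map $y$ on $L$ with $\qp(n+D)$ conjugates under $G$. We pass to its centralizer. If $E[y]$ is a field, it replaces $E$. If not, it contains a zero divisor $z\neq0$, and we replace $L$ by the smaller of the kernel and the image of $z$.
\end{enumerate}
Compute a chief series of $G$. Let $M$ be its smallest term with a non-abelian image on $L$, and let $M_0$ be the next smaller term. Bars denote images on $L$.

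\begin{description}
\case{$\overline{M_0}$ does not consist of scalars}
By Clifford's theorem, the $E$-algebra generated by the abelian group $\overline{M_0}$ is a product of fields. Its dimension is at most $d$, and $G$ acts on it by $E$-algebra automorphisms. If there are several fields, let $y$ be a primitive idempotent. If there is only one, let $y$ be any element outside $E$. In both cases, $y$ has at most $d$ conjugates, which gives (ii).

\case{$\overline{M_0}$ consists of scalars and $M/M_0$ is abelian}
The elements of $M$ whose images are central in $\overline M$ form a normal subgroup of $G$. It contains $M_0$ and differs from $M$, so it equals $M_0$. All commutators in $\overline M$ are scalars. Hence each $y\in\overline M$ is an eigenvector for the conjugation action of $\overline M$, and distinct cosets of $\overline{M_0}$ give distinct characters. Representatives of these cosets are thus linearly independent, so $|M/M_0|\leq d^2$.

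Let $y\in\overline M$ be non-scalar and let $s$ be the prime exponent of $M/M_0$. All conjugates of $y$ have the same $s$-th power, since it is a scalar. So each coset of $\overline{M_0}$ contains at most $s$ of them. There are at most $d^4$ in total, which gives (ii).

\case{$\overline{M_0}$ consists of scalars and $M/M_0$ is non-abelian}
Let $T=M_1/M_0$ be one of its at most $n$ simple factors. The group $\overline{M_1}$ does not consist of scalars, since otherwise $\overline M$ would. So the derived subgroup $C$ of $\overline{M_1}$ is a perfect central extension of $T$.

Suppose first that $T$ is not an alternating group of degree at least $10\log D+10$. Then $|T|\leq\qp(n+D)$ by Lemma~\ref{lem:factors}. An automorphism of $C$ is determined by its action on $T$, and $|\aut(T)|\leq|T|^2$. Thus a non-scalar $y\in C$ has at most $n|T|^2$ conjugates, which gives (ii).

Now let $T=\alt(m)$ with $m\geq10\log D+10$. Take $S\subseteq[m]$ of size $5\lfloor\log d\rfloor$ and let $F$ be the fixed space of $C_{[m]\setminus S}$. It is non-zero by Lemma~\ref{lem:fixed}. Since $\aut(T)=\sym(m)$, it has at most $n\cdot m^{|S|}$ images under $G$. If $\dim F\leq d/2$, we have (i).

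Otherwise, $F$ intersects non-trivially the corresponding space for a set $S'$ of the same size that is disjoint from $S$. The groups $C_{[m]\setminus S}$ and $C_{[m]\setminus S'}$ generate $C$, so $C$ has a non-zero fixed space $F_0$. As $C$ is subnormal in $\overline G$, the module $L$ is completely reducible over $C$, and $L=F_0\oplus[L,C]$. Both summands are non-zero and have at most $n$ images. The smaller one gives (i).
\end{description}
There are at most $\log D$ halving rounds. Each multiplies the index by $\qp(n+D)$ and uses only the library and the enumeration of one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:vector}]
By Lemmas~\ref{lem:box} and~\ref{lem:iterate}, it suffices to compute a witness of quasipolynomial size, in the form of an object, for a vector $v$ that is not fixed by $G$.

Compute a composition series of $L$ with respect to the linear part of the action. Let $L'$ be the largest term such that $v+L'$ is not fixed, and let $L''$ be the next larger term. The affine subspace $v+L''$ is invariant, so it is the same for the entire orbit. By passing to $(v+L'')/L'$ and choosing an origin, we may assume that the linear part is irreducible.

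Apply Lemma~\ref{lem:abelian} to the dual module. This gives a subgroup $G_1$ and a $G_1$-epimorphism $\pi\colon L\to L_1$, where $L_1$ is irreducible and the linear action on it is abelian. We can identify $L_1$ with a finite field on which the linear parts of $G_1$ act by multiplication with the elements of a cyclic group $Z$. The affine action of $G_1$ descends to $L_1$.

Let $G_2:=G_1$ if $Z=1$, and let $G_2:=[G_1,G_1]$ otherwise. Then $G_2$ acts on $L_1$ by translations. These form a submodule, so $G_2$ acts transitively or trivially. For each $u\in L_1$, we define a color $c(u)$ and a coset $\Lambda(u)\subseteq G_1$. Unless stated otherwise, $c(u):=0$ and $\Lambda(u):=G_1$.

\begin{description}
\case{$G_2$ acts transitively}
Set $\Lambda(u):=\{g\in G_1\mid u^g=0\}$.\\
\emph{(The kernel of $G_2$ on $L_1$ and an element of $G_2$ that induces a given translation are found by linear algebra. The stabilizer of $0$ is generated by this kernel and by the generators of $G_1$, each multiplied by a suitable element of $G_2$.)}

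\case{$G_2$ acts trivially and $Z=1$}
Set $c(u):=u$.

\case{$G_2$ acts trivially and $Z\neq1$}
The affine action is abelian. An element with a non-trivial linear part has a unique fixed point, which is then fixed by all of $G_1$. Take this point as the origin. Let $s$ be the least prime divisor of $|Z|$ and let $e:=|Z|/s$. For $u\neq0$, the $e$-th power of $u$ has an orbit of length $s$. Let $\Lambda(u)$ consist of the elements of $G_1$ that map this power to the least element of its orbit.\\
\emph{(All prime divisors of $|Z|$ are at most $n$, so $|Z|$ can be computed from the orders of the generators.)}
\end{description}
In all cases, $c(u^h)=c(u)$ and $\Lambda(u^h)=h^{-1}\Lambda(u)$ for $h\in G_1$. For $t\in G$, let $u_t:=\pi(v^t)$. Our witness is the object
\[
\JJ(v):=\{(c(u_t),\,t\Lambda(u_t))\mid t\in G\}.
\]

\step{Equivariance}
The pair defined by $t$ depends only on $tG_1$, and its second entry is contained in $tG_1$. So $\JJ(v)$ has exactly one element for each left coset of $G_1$. Replacing $t$ by $h^{-1}t$ shows that $\JJ(v^h)=\JJ(v)^h$.

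\step{Non-invariance}
Suppose that $G$ fixes $\JJ(v)$. Then $tG_1t^{-1}$ fixes the pair defined by $t$, so $\Lambda(u_t)=G_1$ for all $t$. Moreover, all colors $c(u_t)$ agree. This rules out the first case, and in the other two cases it implies that $u_t$ is independent of $t$. Thus, for every $h\in G$, all vectors $v^{ht}-v^t$ lie in the kernel of $\pi$. For fixed $h$, they span a $G$-submodule. It is proper, and hence zero. So $v$ is fixed by $G$, a contradiction.

\step{Running time}
The object has $[G:G_1]\leq\qp(n+D)$ elements. Once $\pi$ is known, each is computed in time polynomial in $n+D+p$.
\end{proof}

\section{Canonization of Subspaces}\label{sec:subspaces}

The subspaces that we need to canonize lie in a module with small summands, and they come with a normal subgroup that is known to preserve them.

\begin{prob}\label{prob:subspace}
Compute a function $\CL_{\mathrm{Sub}}$ with the following properties:\\
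\begin{tabular}{@{}p{0.1\linewidth}p{0.85\linewidth}@{}}
Input & Groups $K\trianglelefteq G\leq\sym(n)$. A $G$-invariant set $\BB$ of disjoint non-empty subsets of $[n]$, called \emph{blocks}, each contained in a $K$-orbit. An $\FF_p[G]$-module $Y=\bigoplus_{B\in\BB}Y_B$ with non-zero summands such that $Y_B^g=Y_{B^g}$ and $\sum_B|Y_B|\leq n$. A $K$-invariant subspace $W\leq Y$.\\
Output & A coset $\CL_{\mathrm{Sub}}(W)\subseteq G$ that satisfies (CL1) and (CL2).
\end{tabular}
\end{prob}

\begin{lem}\label{lem:oracle}
Problem~\ref{prob:subspace} can be solved in time $\qp(n)$ with one query for the canonical labeling of a code of size at most $2n$. If the query returns only the automorphism group of the code, we obtain $\stab_G(W)$.
\end{lem}

\begin{proof}
For each block $B$ and each hyperplane of $Y_B$, choose a linear functional on $Y_B$ with that kernel. Evaluating all these functionals embeds $Y$ into $\FF_p^\ell$, where
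\[
p\ell=\frac p{p-1}\sum_B(|Y_B|-1)\leq2n .
\]
The group $G$ permutes the functionals up to scalars. So it acts monomially on $\FF_p^\ell$, and the embedding is equivariant. Let $C$ be the image of $W$.

The oracle returns a coset $\Lambda$ of permutations of the set $X$ of non-zero multiples of unit vectors. Then $\sym(n)\times\Lambda$ is a labeling coset on the disjoint union of $[n]$ and $X$. It depends equivariantly on $W$, and its stabilizer in $G$ is $\stab_G(W)$. Apply Lemma~\ref{lem:box} to it. For the last claim, use the automorphism group of $C$ in place of $\Lambda$, which has the same stabilizer.
\end{proof}

\begin{lem}\label{lem:subspace}
Problem~\ref{prob:subspace} can be solved in time $4^r\qp(n)$, where $r$ is the number of $K$-orbits that contain blocks.
\end{lem}

\paragraph{Intuition for the Subspace Algorithm}
A subspace of a direct sum is determined by one subspace in each summand and by a linear map that glues them together. The map is a vector, so Theorem~\ref{theo:vector} canonizes it without any recursion. This allows us to treat the two halves of a subspace one after the other, as if they were the two halves of a string.

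We first halve the set of $K$-orbits, in the manner of Luks's simply exponential algorithms~\cite{Luk99}. Within a single $K$-orbit, all large alternating sections come from $K$, which preserves $W$ anyway. After removing them, the standard recursion of~\cite{Luk82,BL83} takes quasipolynomial time.

\paragraph{Detailed Description of the Subspace Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
We use branching and the following operation, called \emph{splitting}. Let $\BB$ be the disjoint union of $G$-invariant sets $\BB_1$ and $\BB_2$, and let $Y=Y_1\oplus Y_2$ be the corresponding decomposition. Let $W_1:=W\cap Y_1$ and let $W_2$ be the projection of $W$ to $Y_2$. There is a unique linear map $f\colon W_2\to Y_1/W_1$ such that
\[
W=\{y_1+y_2\mid y_2\in W_2,\ y_1\in f(y_2)\}.
\]
We canonize $W_1$ recursively. We then apply an element of the resulting coset to $W$ and replace $G$ by the stabilizer of the canonical form of $W_1$. We do the same with $W_2$. The remaining group acts linearly on $\operatorname{Hom}(W_2,Y_1/W_1)$, and we canonize $f$ by Theorem~\ref{theo:vector}. As in Lemma~\ref{lem:iterate}, the composed coset satisfies (CL1). It satisfies (CL2) because $(W_1,W_2,f)$ determines $W$. Apart from the two recursive calls, splitting takes time $\qp(n)$.

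\algo{An algorithm for $\CL_{\mathrm{Sub}}(W)$}
\begin{description}
\case{$r\geq2$}
Choose $\lfloor r/2\rfloor$ of the $r$ orbits and branch to the stabilizer of their union. In each branch, split $\BB$ into the blocks inside and outside this union.\\
\emph{(All $G$-images of $W$, and their pieces $W_1$ and $W_2$, are $K$-invariant. Hence $K$ is contained in the groups of the recursive calls.)}

\case{$r=1$}
Compute a Sylow $2$-subgroup $R$ of $K$ and let $S:=N_G(R)$. Compute a canonical labeling $\Lambda$ for $W$ with respect to $S$ by the subroutine below, and return $K\Lambda$.
\end{description}

\algo{The subroutine for a group $S$}
\begin{description}
\case{$|\BB|=1$}
Regard $W$ as a subset of the set $Y$, which has at most $n$ elements, and apply Lemma~\ref{lem:box}.
\case{$S$ is intransitive on $\BB$}
Split $\BB$ into one orbit and the rest.
\case{$S$ is transitive on $\BB$ and $|\BB|>1$}
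Choose an invariant partition of $\BB$ into $b\geq2$ parts that are permuted primitively. Branch to the kernel of this action.
\end{description}

\step{CL1 and CL2}
Branching and splitting preserve both conditions. In the case $r=1$, the Frattini argument gives $G=KS$. Since $K$ fixes $W$, the orbits of $W$ under $G$ and under $S$ coincide. So the canonical form for $S$ is also one for $G$, and $K\Lambda$ is the set of all elements of $G$ that map $W$ to it.

\step{Running time}
Consider the case $r=1$, and let $O$ be the $K$-orbit that contains the blocks. It is $G$-invariant. We claim that $S^O$ has no section $\alt(m)$ with $m>m_0:=\max\{8,2+\log n\}$.

The group $S^O\cap K^O$ normalizes the Sylow $2$-subgroup $R^O$ of $K^O$. It is therefore solvable by the odd order theorem. So such a section would be a section of $S^O/(S^O\cap K^O)\cong G^O/K^O$. There would then be a group $P$ with $K^O\leq P\leq G^O$ and an epimorphism $P\to\alt(m)$ that is trivial on $K^O$. Since $K^O$ is transitive, every point stabilizer of $P$ would map onto $\alt(m)$. This contradicts (G2) and proves the claim.

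Each primitive group of degree $b$ met in the subroutine is a section of $S^O$. By (G1), it has order $b^{O(\log b)}$ or order at most $m!^s\,s!$, where $m\leq m_0$ and $m^s\leq b$. In both cases, the order is $b^{O(\log n)}$. Let $\tau(k)$ bound the time of the subroutine per block when all orbits on $\BB$ have length at most $k$. Splitting distributes the blocks among the recursive calls, and branching divides the length of the orbit by $b$. Hence
\[
\tau(k)\leq\max_{2\leq b\leq k}b^{O(\log n)}\bigl(\tau(k/b)+\qp(n)\bigr),
\]
and $\tau(1)\leq\qp(n)$. The degrees $b$ along a path of the recursion have product at most $n$, so $\tau(n)\leq\qp(n)$.

For $r\geq2$, the index of the subgroup is at most $2^r$. The total time $t(r)$ thus satisfies $t(r)\leq2^r(2t(\lceil r/2\rceil)+\qp(n))$. The numbers $\lceil r/2^i\rceil$ along a path sum to $2r+O(\log r)$, which gives $t(r)\leq4^r\qp(n)$.
\end{proof}

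\section{Canonization of Permutation Groups}\label{sec:groups}

\begin{prob}
Compute a function $\CL_{\mathrm{Group}}$ with the following properties:\\
\begin{tabular}{@{}p{0.1\linewidth}p{0.85\linewidth}@{}}
Input & A group $H\leq\sym(n)$, given by generators.\\
Output & A coset $\CL_{\mathrm{Group}}(H)\subseteq\sym(n)$ such that:\\
(CL1) & $\CL_{\mathrm{Group}}(h^{-1}Hh)=h^{-1}\CL_{\mathrm{Group}}(H)$ for all $h\in\sym(n)$.\\
(CL2) & $\CL_{\mathrm{Group}}(H)=N_{\sym(n)}(H)g$ for some (and thus for all) of its elements $g$.
\end{tabular}
\end{prob}

\paragraph{Intuition for the Group Algorithm}
By Lemma~\ref{lem:iterate}, we may assume that we are given an overgroup $G$ in which $H$ is not normal, and we have to find a witness. We descend a chief series of $G$ until we reach a factor $A/A_0$ such that $HA$ is normal but $HA_0$ is not. Because $HA$ is normal, it is the same for all conjugates of $H$. What distinguishes these conjugates modulo $A_0$ is only their position relative to the single factor $A/A_0$. The next two lemmas describe this factor in the abelian and in the non-abelian case.

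\begin{lem}\label{lem:series}
Let $G\leq\sym(n)$ preserve a partition $\OO$ that refines its orbit partition, and let $N$ be the kernel of the action on $\OO$. We can compute in polynomial time a series $N=N_0>\cdots>N_k=1$ whose factors are chief factors of $G$, with the following additional data.

Each abelian factor is given as a section of a $G$-module $Y=\bigoplus_{B\in\BB}Y_B$ with $Y_B^g=Y_{B^g}$ and $\sum_B|Y_B|\leq n$. Here $\BB$ is a $G$-orbit of disjoint sets of size at least $2$, each contained in a part of $\OO$.
\end{lem}

\begin{proof}
Refine $\OO$ step by step to the partition into singletons. In each step, take one $G$-orbit $\BB$ of parts and subdivide them invariantly, in such a way that $G_B$ induces a primitive group $P_B$ on the subparts of $B\in\BB$. This is possible because $G_B$ is transitive on $B$. The kernels of the actions on these partitions form a normal series. The factor for a step embeds into $\prod_{B\in\BB}P_B$.

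Choose a chief series of one group $P_B$ and transport it to the others by conjugation in $G$. The result is independent of the conjugating elements. Intersecting with these series refines our normal series. Each new factor embeds $G$-equivariantly into $\prod_BY_B$, where $Y_B$ is a chief factor of $P_B$.

The projection of such a factor to $Y_B$ is normalized by $P_B$, so it is trivial or onto. If $Y_B$ is non-abelian, the factor is therefore a product of non-abelian simple groups. If $Y_B$ is abelian, the factor is a submodule of $\bigoplus_BY_B$, and $|Y_B|\leq|B|$ by Lemma~\ref{lem:factors}. It remains to refine the series to a chief series.
\end{proof}

For a non-abelian simple group $T$, we define a set $X_T$ as follows. If $T\cong\alt(m)$ with $m\geq8$, then $X_T$ is its natural set of $m$ points. Otherwise, $X_T:=T$. In both cases, every isomorphism $T'\to T$ induces a bijection $X_{T'}\to X_T$, compatibly with composition, and $\aut(T)$ acts faithfully on $X_T$.

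\begin{lem}\label{lem:nonabelian}
Given $G\leq\sym(n)$ and a non-abelian chief factor $A/A_0$ of $G$, we can compute in time $\qp(n)$ a $G$-set $X$ with the following property. If $H\leq G$ is such that $HA$ is normal in $G$ and $HA_0$ is not, then the partition of $X^6$ into $H$-orbits is not $G$-invariant.
\end{lem}

\begin{proof}
Choose a simple factor $T$ of $A/A_0$ and let $G_1\geq A$ be its normalizer in $G$. Its index is at most $n$. Compute a chief series of $G_1/A_0$ that passes through $A/A_0$. Let $X_1$ be the disjoint union of the sets $X_{T'}$, where $T'$ ranges over the simple factors of all non-abelian factors of this series. These include the simple factors of $A/A_0$. The group $G_1$ acts on $X_1$ by conjugation.

Let $X$ be the induced $G$-set. It consists of $[G:G_1]$ copies of $X_1$ that are permuted by $G$, and one of them is $X_1$ itself, with stabilizer $G_1$. By Lemma~\ref{lem:factors}, we have $|X|\leq\qp(n)$.

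Since $A_0$ acts trivially on $X$, we argue modulo $A_0$. Thus $A$ is a minimal normal subgroup, $K:=HA$ is normal, and $H$ is not. Suppose that the partition of $X^6$ into $H$-orbits is $G$-invariant. We will show that $A\leq H$, which is impossible since then $H=K$. Note that all assumptions also hold for every $G$-conjugate of $H$.

\step{Step 1: $A$ preserves every $H$-orbit on $X^6$}
Let $\widehat H$ consist of the elements of $K$ that preserve every such orbit. It contains $H$ and is normal in $G$. If $\widehat H\cap A=1$, then $\widehat H=H(\widehat H\cap A)=H$, and $H$ would be normal. Hence $A\leq\widehat H$.

Let $H_1:=H\cap G_1$. An element of $H$ that maps a point of $X_1$ into $X_1$ lies in $H_1$. It follows that $A$ preserves every $H_1$-orbit on $X_1^6$, and thus also on $X_1^2$.

\step{Step 2: $H_1$ induces all inner automorphisms of $T$}
Let $\theta\colon G_1\to\aut(T)$ be the conjugation action. If $X_T=T$, apply Step~1 to a pair of generators of $T$. Otherwise, $\theta(H_1)$ is $6$-transitive on $X_T$ by Step~1, and (G3) applies. In both cases, $\theta(H_1)\geq\inn(T)$.

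\step{Step 3: $H\cap A$ projects onto $T$}
Let $U$ be the smallest term of the chief series of $G_1$ with $\theta(H\cap U)\neq1$, and let $U_0$ be the next smaller term. The group $\theta(H\cap U)$ is normal in $\theta(H_1)$, so it contains $\inn(T)$. If $U\leq A$, we are done. Suppose instead that $A\leq U_0$.

We have $(H\cap U)A=K\cap U$, so $(H\cap U)U_0$ is normal in $G_1$. It differs from $U_0$, and therefore equals $U$. Thus $\theta$ induces a homomorphism
\[
U/U_0\cong(H\cap U)/(H\cap U_0)\longrightarrow\aut(T),
\]
which commutes with conjugation by $H_1$ and whose image contains $\inn(T)$. So $U/U_0$ is a product of non-abelian simple groups. Exactly one of them, say $T'$, is not in the kernel, and it is mapped isomorphically onto $\inn(T)\cong T$.

We obtain an $H_1$-equivariant bijection $X_{T'}\to X_T$. Its graph is a union of $H_1$-orbits on $X_1^2$. But $T\leq U_0$ acts trivially on $X_{T'}$ and non-trivially on $X_T$, so $T$ does not preserve this graph. This contradicts Step~1.

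\step{Step 4: $A\leq H$}
Applying Step~3 to the conjugates of $H$ shows that $H\cap A$ projects onto every simple factor of $A$. Such a subgroup is a direct product of full diagonal subgroups over disjoint sets of factors. For two distinct factors in the same diagonal, we get an isomorphism between them, and hence a bijection between their sets in $X_1$.

The union of the graphs of all these bijections is $H_1$-invariant, because $H_1$ normalizes $H\cap A$. If $T$ shared a diagonal with another factor, then $T$ would not preserve this union, again contradicting Step~1. So $T\leq H$. The same holds for all conjugates of $H$, which gives $A\leq H$.
\end{proof}

\paragraph{Detailed Description of the Group Algorithm}

\begin{proof}[Proof of Theorems~\ref{theo:reduction} and~\ref{theo:orbits}]
We apply Lemma~\ref{lem:iterate} to the conjugation action of $\sym(n)$ on its subgroups. In each round, the current group $G$ contains the normalizer of the current conjugate of the input, which we again call $H$. In particular, $H\leq G$. If $H$ is not normal in $G$, we compute a proper refinement as follows.

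\algo{An algorithm for one round}
\begin{description}
\case{the partition $\OO$ into $H$-orbits is not $G$-invariant}
Return the canonical labeling for $\OO$, using Lemma~\ref{lem:box}.
\end{description}
Otherwise, compute the series $N_0>\cdots>N_k$ from Lemma~\ref{lem:series} for $\OO$. The group $HN_0=N_0$ is normal in $G$, while $HN_k=H$ is not. Let $i$ be minimal such that $HN_{i+1}$ is not normal. Set $A:=N_i$, $A_0:=N_{i+1}$ and $K:=HA$.
\begin{description}
\case{$A/A_0$ is non-abelian}
Compute the set $X$ from Lemma~\ref{lem:nonabelian}. Return the canonical labeling for the partition of $X^6$ into $H$-orbits, using Lemma~\ref{lem:box}.

\case{$A/A_0$ is abelian and $H\cap A\not\leq A_0$}
Write $A/A_0=Y'/Y''$ with submodules $Y''<Y'\leq Y$ as in Lemma~\ref{lem:series}. Let $W\leq Y'$ be the preimage of $(H\cap A)A_0/A_0$. Return $\CL_{\mathrm{Sub}}(W)$, computed with the normal subgroup $K$.

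\case{$A/A_0$ is abelian and $H\cap A\leq A_0$}
Let $k_1,\ldots,k_s$ be the canonical generators of $K$. For each $j$, let $a_j\in A/A_0$ be the unique element with $k_ja_j\in HA_0/A_0$. Let $v(H):=(a_1,\ldots,a_s)$, and let $L$ be the affine span of all $v(H^g)$ with $g\in G$. Return $\CL_{\mathrm{Vec}}(v(H))$ for the action on $L$ described below.
\end{description}

\step{CL1}
Once $\OO$ is invariant, it is the same for all $G$-conjugates of $H$. So are the series, the index $i$, the normal subgroup $K$ and the case that applies. The two partitions and the subspace $W$ depend equivariantly on $H$.

In the last case, $HA_0/A_0$ is a complement to $A/A_0$ in $K/A_0$. The set of all complements is an affine space over the space of $1$-cocycles $K/A\to A/A_0$. Conjugation by $G$ acts on the complements and on the cocycles compatibly, so the action on the complements is affine. A cocycle is determined by its values on generators. Hence $v$ is an injective affine map from the complements into $(A/A_0)^s$, and it transports the action to $L$.

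The space $L$ has dimension polynomial in $n$ and is the same for all conjugates of $H$. We compute it by conjugating with the generators of $G$, keeping only those conjugates whose vectors enlarge the affine span. This also gives the affine maps induced by the generators.

\step{Properness}
In the non-abelian case, the partition is not invariant by Lemma~\ref{lem:nonabelian}. In the subspace case, $(H\cap A)A_0/A_0$ is non-zero. It differs from $A/A_0$, since otherwise $HA_0=K$ would be normal. As $A/A_0$ is irreducible, $W$ is not $G$-invariant. In the vector case, $v(H)$ is not fixed because $HA_0$ is not normal.

\step{Running time}
There are at most $\log n!$ rounds. Outside the subspace case, a round takes time $\qp(n)$ by Lemma~\ref{lem:box} and Theorem~\ref{theo:vector}.

Consider the subspace case. The section $(H\cap A)A_0/A_0$ is normalized by $H$ and centralized by $A$, so $W$ is $K$-invariant. Since $H\leq K\leq N_0$, the orbits of $K$ are those of $H$. We therefore have an instance of Problem~\ref{prob:subspace}. Lemma~\ref{lem:oracle} now gives the first statement of Theorem~\ref{theo:reduction}.

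The $K$-orbits that contain blocks are permuted transitively by $G$. They thus have the same length, which is at least $2$, so there are at most $r$ of them. Lemma~\ref{lem:subspace} gives Theorem~\ref{theo:orbits}.

\step{Normalizers}
For the second statement of Theorem~\ref{theo:reduction}, we keep $H$ unchanged and replace $G$ in each round by the stabilizer of the witness. This is a proper subgroup that contains the normalizer of $H$. In the subspace case, it is provided by the last claim of Lemma~\ref{lem:oracle}. In the other cases, it is read off from (CL2). When $H$ has become normal in $G$, the group $G$ is the normalizer.
\end{proof}

\section{Canonization of Objects with Group Atoms}\label{sec:objects}

We now allow subgroups $H\leq\sym(n)$ and cosets $H\sigma$, both given by generators and acted on by conjugation, as additional atoms. This is the extension proposed in~\cite{SW19}.

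\begin{cor}
Canonical labelings for such objects of size $s$ can be computed in time $\qp(s)$ with an oracle for canonical labelings of codes of size $O(n)$. They can be computed in time $4^r\qp(s)$ if each group $H$ that occurs has at most $r$ orbits of any one length.
\end{cor}

\begin{proof}
We use object replacement as in~\cite{SW19}. Replace each group atom by a tuple consisting of a tag, an encoding of its canonical form, and its canonical labeling coset. This replacement is equivariant and injective, so Theorem~\ref{theo:box} applies to the result.

Coset atoms are replaced in the same way, once we can canonize them. Add a copy $v'$ of each point $v$, and let $\tau$ be the involution that swaps $v$ and $(v^\sigma)'$. Let $H$ act trivially on the copies. The group $\langle H,\tau\rangle$ depends only on $H\sigma$, and its orbits correspond to those of $H$, with doubled lengths. Together with the set of pairs $(v,v')$, it determines $H\sigma$. Canonize this object by the first part of the proof. Then restrict the labelings to the original points and renumber in an order-preserving way.
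\end{proof}

The same bounds hold relative to an arbitrary ambient group.

\begin{cor}
Given $G,H_1,H_2\leq\sym(n)$, the set of all $g\in G$ with $H_1^g=H_2$ can be computed in time $4^r\qp(n)$, where $H_1$ satisfies the assumption of Theorem~\ref{theo:orbits}. It can also be computed in time $\qp(n)$ with an oracle for the automorphism groups of codes of size at most $4n$.
\end{cor}

\begin{proof}
We may assume that $H_1$ and $H_2$ have the same orbit lengths. Their canonical labelings give all conjugating elements in $\sym(n)$. These form a coset or the empty set, and we intersect it with $G$ in time $\qp(n)$ \cite{Bab16}.

With the oracle, compute the normalizer of $H_1\times H_2$ acting on two disjoint copies of $[n]$. The conjugating elements are the restrictions of those of its elements that swap the two copies. They are found by another coset intersection.
\end{proof}

Computing the automorphism group of a code reduces in polynomial time to deciding code equivalence~\cite{BHJ26}, which reduces to tensor isomorphism~\cite{GQ23}. Hence the normalizer problem reduces to each of these decision problems in quasipolynomial time.

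Finally, codes are not needed when the abelian part of the group is small, regardless of the number of orbits.

\begin{cor}
Let $a$ be the product of the orders of the abelian composition factors of $H\leq\sym(n)$. A canonical labeling for $H$ can be computed in time $\qp(n+a)$.
\end{cor}

\begin{proof}
In the subspace case, $(H\cap A)A_0/A_0$ is an abelian factor of a normal series of $H$, so it has at most $a$ elements. Canonize each of them as a vector in $A/A_0$, using Theorem~\ref{theo:vector}. The set of the resulting pairs of canonical forms and labeling cosets determines the subspace equivariantly. It is therefore a witness, and Lemma~\ref{lem:box} applies to it.
\end{proof}

\section{Outlook and Open Questions}

Up to quasipolynomial factors, the difficulty of comparing permutation groups lies entirely in comparing linear codes. The main question that remains is whether code equivalence can be decided in subexponential time. We make no progress on it, but any such algorithm for automorphism groups or canonical labelings of codes now carries over to all permutation groups.

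Our two main theorems measure the input differently. The oracle queries have size $O(n)$, whereas the exponential part of the running time depends only on $r$. We ask whether queries of length $O(r)$ suffice.

The reduction also queries codes over every prime that divides the order of the group. We do not know whether binary codes suffice. Nor do we know whether the reduction can be made polynomial when an oracle for coset intersection is available as well.

\end{document}
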